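\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
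\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}

\title{Kuga--Satake varieties over the ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Kuga--Satake construction attaches a complex abelian variety to a polarized K3 surface over a field $k\subset\C$.
Deligne showed that this abelian variety can be defined over a finite extension of $k$.

We prove that it can always be defined over $k$ itself, compatibly with the Galois action on the cohomology of the surface and with good reduction.
The Kuga--Satake variety is the $512$th power of a smaller abelian variety, and we identify the obstruction to descending the latter, with its Clifford action, as the Brauer class of the Clifford algebra of de Rham cohomology.
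Evaluating this class at the generic point of a moduli space, we show that in general no smaller power descends.
\end{abstract}

\section{Introduction}

\subsection{Context}

Let $X$ be a K3 surface over a subfield $k$ of $\C$.
The lattice $H=\HH^2(X(\C),\Z(1))$ is even and unimodular of rank $22$; we equip it with the quadratic form $q(v)=\frac12 v\cdot v$.
Let $L\in H$ be a primitive, ample, Galois-invariant class, of degree $2d=L\cdot L$, and let $P=L^{\perp}$.
Kuga and Satake \cite{KS67} used the Hodge structure on $P$ to put a complex structure on the even Clifford algebra $\Cl^+(P)\otimes\R$, and showed that
\[
\KS(X,L)=(\Cl^+(P)\otimes\R)/\Cl^+(P)
\]
is an abelian variety of dimension $2^{19}$.

Although the construction is transcendental, Deligne \cite{Del72} proved that $\KS(X,L)$ has a model over a finite extension of $k$, for which the left action of $\Cl^+(P)$ is Galois-equivariant on the Tate module.
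This theorem underlies the use of Kuga--Satake varieties in the arithmetic of K3 surfaces.
It leaves the following question open.

\begin{question}\label{question: main}
Does $\KS(X,L)$ always have a model over $k$?
\end{question}

The difficulty is that an isometry of $P$ lifts to the Clifford group only up to sign, and the signs cannot be chosen coherently.
The treatments known to us get around this in one of two ways:
\begin{itemize}
\item They enlarge the field. This is the case in \cite{Del72}, in Andr\'e's generalization to hyperk\"ahler varieties \cite{And96}, and in the constructions of Rizov \cite{Riz10} and Madapusi Pera \cite{MP15}, which take place on finite covers of the moduli space of K3 surfaces.
\item They enlarge the coefficients. When $k$ is a number field, a theorem of Tate allows one to lift the Galois representation on $P\otimes\overline{\Q}_{\ell}$ to the Clifford group over $k$ itself. Patrikis \cite{Pat19} studies these lifts and their motivic origin.
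\end{itemize}
In this paper we show that the answer to Question \ref{question: main} is yes, even though the sign obstruction is nonzero in general.

\subsection{Results}

Write $\Gal_k$ for the absolute Galois group of $k$ and $TA$ for the adelic Tate module of an abelian variety $A$.
The group $\Gal_k$ acts on $H\otimes\hat{\Z}=\HH^2(X_{\bar{k}},\hat{\Z}(1))$ and on $P\otimes\hat{\Z}$.

\begin{thm}\label{theorem: descent}
There exists an abelian variety $A$ over $k$ and an isomorphism $A_{\C}\simeq\KS(X,L)$ such that the left action
$\Cl^+(P)\otimes\hat{\Z}\rightarrow\End(TA)$
is $\Gal_k$-equivariant.
Moreover, $P\otimes\hat{\Z}$ embeds in $\End(TA)$ as a $\Gal_k$-module.
\end{thm}

\begin{thm}\label{theorem: good reduction}
Suppose that $k$ is the fraction field of a henselian discrete valuation ring $R$, and that $X$ extends to a smooth proper algebraic space over $R$.
Then the abelian variety $A$ of Theorem \ref{theorem: descent} can be chosen to have good reduction.
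\end{thm}

In positive characteristic, Deligne defines the Kuga--Satake variety by lifting the surface and reducing the Kuga--Satake variety of the lift.
Theorem \ref{theorem: good reduction} shows that a lift over $R$ produces an abelian variety over the residue field of $R$ itself.
That field may be imperfect, or of characteristic $2$.

To explain in what sense Theorem \ref{theorem: descent} is optimal, we decompose $\KS(X,L)$.
The Clifford algebra $\Cl(H)$ is the endomorphism ring of a lattice $S=S^+\oplus S^-$ of rank $2^{11}$.
This lattice is the first homology of an abelian variety $B=B^+\times B^-$, which we call the \emph{spin variety} of $X$.
The factors $B^{\pm}$ are isogenous of dimension $512$, and Proposition \ref{proposition: KS is a power} gives an isomorphism
\[
\KS(X,L)\simeq B^{512}.
\]
Over special fields a much smaller power of $B$ descends: if $k$ is a number field then $B^2$ has a model over $k$ (Corollary \ref{corollary: number fields}).
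In general this is not so.

\begin{thm}\label{theorem: sharpness}
Let $d\geq 1$ be an integer with $d\not\equiv 0,4,7 \bmod 8$.
There exists a field $k\subset\C$ and a polarized K3 surface of degree $2d$ over $k$ for which $B^+$ is simple and the following hold.
\begin{enumerate}
\item If $K/k$ is a finite extension and $A/K$ is an abelian variety with $A_{\C}$ isogenous to $(B^+)^m$, then $512$ divides $m[K:k]$.
\item If $d\geq 3$, then $B^m$ has a model over $k$ if and only if $512$ divides $m$.
\end{enumerate}
\end{thm}

Thus the simple factor of the Kuga--Satake variety can require a field extension of degree $512$, even up to isogeny.

\subsection{Methods}

Let $K$ be a field with $k\subset K\subset\C$.
A \emph{Clifford variety} for $X$ over $K$ is a pair $(A,\iota)$, where $A/K$ is an abelian variety and
\[
\iota\colon H\rightarrow\End(\HH_1(A(\C),\Z))
\]
is a morphism of Hodge structures such that $\iota(v)^2=q(v)$ for all $v\in H$ and such that $\iota\otimes\hat{\Z}$ is $\Gal_K$-equivariant.
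Over $\C$, every Clifford variety is a power $B^m$ of the spin variety; we call $m$ its \emph{rank}.

Clifford varieties of rank one are geometrically unique and have automorphism group $\{\pm1\}$, so the obstruction to their existence over $k$ is a class $\beta\in\HH^2(k,\{\pm1\})=\Br(k)[2]$.
We compute $\beta$ in two ways.
Let $C_{\dR}$ be the Clifford algebra of the quadratic form $\frac12 v\cdot v$ on $\HH^2_{\dR}(X/k)$.
The Galois action on $H/3H=\HH^2(X_{\bar{k}},\mu_3)$ induces an action on the algebra $\Cl(H)/3=\End(S/3S)$, and so a homomorphism $\rho_3\colon\Gal_k\rightarrow\PGL(S/3S)$.

\begin{thm}\label{theorem: criterion}
The class $\beta$ equals the Brauer class of $C_{\dR}$.
It also equals the pullback along $\rho_3$ of the class of the extension
\begin{align}\label{equation: finite extension}
1\rightarrow\{\pm1\}\rightarrow\GL(S/3S)\rightarrow\PGL(S/3S)\rightarrow1.
\end{align}
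For every $m\geq1$, the following are equivalent:
\begin{enumerate}
\item There exists a Clifford variety of rank $m$ for $X$ over $k$.
\item The index of $\beta$ divides $m$.
\end{enumerate}
\end{thm}

The first description bounds the index from above.
The holomorphic $2$-form is an isotropic vector of $\HH^2_{\dR}(X/k)$, so over the discriminant extension of $k$ the index of $\beta$ divides $512$.
This is exactly the multiplicity of $B$ in $\KS(X,L)$, and Theorem \ref{theorem: descent} follows by taking a Weil restriction of $B^+$.

The second description bounds the index from below.
It shows that $\beta$ depends only on a finite Galois module, so it can be computed from monodromy.
We evaluate it near a point of the period domain fixed by $19$ commuting reflections, and find a division algebra of degree $512$.

Several ingredients have earlier sources.
The decomposition of Kuga--Satake varieties up to isogeny is well known \cite{vG00}; we need an integral version.
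Reading a descent obstruction from differential forms goes back to Shimura \cite{Shi72}, and to Jordan \cite{Jor86} for abelian surfaces with quaternionic multiplication.
The equality of our two descriptions of $\beta$ is a formula of the type proved by Serre for trace forms \cite{Ser84} and studied by Saito for even-dimensional varieties \cite{Sai13}.
For line bundles on torsors under abelian varieties, Laga \cite{Lag25} likewise expresses an obstruction as the pullback of an extension of finite groups and tests it at the generic point of a moduli space.

\subsection{Organization}

Section \ref{section: preliminaries} collects the facts we use about Brauer groups, absolute Hodge classes and Clifford algebras.
In Section \ref{section: Clifford varieties} we construct the spin variety and the class $\beta$, and prove Theorem \ref{theorem: criterion}.
Theorems \ref{theorem: descent} and \ref{theorem: good reduction} are proved in Section \ref{section: positive}, and Theorem \ref{theorem: sharpness} in Section \ref{section: negative}.

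\section{Preliminaries}\label{section: preliminaries}

The algebraic closure $\bar{k}$ is always taken inside $\C$.
If $Y$ is a variety over a field $F$ and $\sigma\in\Aut(F)$, we write $\sigma Y$ for the base change of $Y$ along $\sigma$.

\subsection{Brauer groups}

Let $K$ be a field of characteristic not $2$ and let $\alpha\in\Br(K)[2]=\HH^2(K,\{\pm1\})$.
We use the following properties of the index \cite[Chapter 4]{GS06}.
It is a power of $2$, and $\alpha$ is split by a separable extension of degree $\ind\alpha$.
For any extension $K'/K$, the index $\ind\alpha_{K'}$ divides $\ind\alpha$; if the extension is finite then $\ind\alpha$ divides $[K':K]\ind\alpha_{K'}$.
A central simple algebra of degree $N$ and class $\alpha$ has a module of $K$-dimension $Nm$ if and only if $\ind\alpha$ divides $m$.

\begin{lemma}\label{lemma: twisted representations}
Let $K$ have characteristic zero and let $1\rightarrow\{\pm1\}\rightarrow\cG\rightarrow\Gal_K\rightarrow1$ be an extension of profinite groups with class $\alpha$.
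\begin{enumerate}
\item Let $W\neq0$ be a finite-dimensional $\bar{K}$-vector space on which $\cG$ acts semilinearly, with open stabilizers and with $-1$ acting as $-1$.
Then $\End_{\bar{K}}(W)^{\cG}$ is a central simple $K$-algebra of degree $\dim W$ and class $\alpha$.
\item Suppose that $K$ contains $\overline{\Q}$.
If $\cG$ has an $m$-dimensional representation with open kernel, over $\Q$ or over $\F_p$ with $p$ odd, in which $-1$ acts as $-1$, then $\ind\alpha$ divides $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The action on $\End_{\bar{K}}(W)$ factors through $\Gal_K$, so its invariants form a central simple algebra by Galois descent.
In a basis of $W$, the matrices of the elements of $\cG$ lift the $\PGL$-valued cocycle that defines this algebra.
Its coboundary is therefore $\alpha$, which proves Part 1.

For Part 2, an extension of odd degree does not change the index, so we may assume that the image of $\cG$ is a $2$-group.
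A representation of a $2$-group in odd characteristic lifts to $\overline{\Q}$.
In both cases we obtain a representation $V$ of dimension $m$ over $\overline{\Q}$ in which $-1$ acts as $-1$.
Apply Part 1 to $V\otimes_{\overline{\Q}}\bar{K}$.
\end{proof}

\subsection{Absolute Hodge classes}

A class in the Betti cohomology of a variety has an \'etale and a de Rham component, given by the comparison isomorphisms.

\begin{theorem}[Deligne]\label{theorem: Deligne}
Let $F\subset\C$ be algebraically closed, let $Y$ be a product of K3 surfaces and abelian varieties over $F$, and let $t\in\HH^{2i}(Y(\C),\Q(i))$ be a Hodge class.
\begin{enumerate}
\item The de Rham component of $t$ lies in $\HH^{2i}_{\dR}(Y/F)$.
\item For $\sigma\in\Aut(F)$ there is a Hodge class $\sigma t$ on $\sigma Y$ whose \'etale and de Rham components are the images under $\sigma$ of those of $t$.
\item If $F=\bar{K}$ and $Y$ is defined over $K$, then $\sigma t=t$ for all $\sigma$ in an open subgroup of $\Gal_K$.
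\end{enumerate}
\end{theorem}
\begin{proof}
Hodge classes on abelian varieties are absolute Hodge \cite[Theorem 2.11]{Del82}.
The motive of a K3 surface lies in the category generated by abelian varieties (see \cite[Proposition 6.26]{DM82} or \cite{And96}), so $t$ is absolute Hodge.
The statements are then the definition together with \cite[Proposition 2.9]{Del82}.
\end{proof}

By the K\"unneth formula and Poincar\'e duality, a morphism of Hodge structures $H\rightarrow\End(\HH_1(A(\C),\Q))$ is a Hodge class on $X\times A\times A$.
We will apply Theorem \ref{theorem: Deligne} to such morphisms.

\subsection{Clifford algebras}\label{subsec: Clifford algebras}

In the Clifford algebra $\Cl(M)$ of a quadratic module $(M,q)$ we have $v^2=q(v)$ and $vw+wv=v\cdot w$.

The lattice $H$ is isomorphic to $U^3\oplus E_8(-1)^2$, where $U$ is the hyperbolic plane.
Since $H$ is even and unimodular, $\Cl(H)$ is an Azumaya algebra over $\Z$ and the centre of $\Cl^+(H)$ is a quadratic \'etale $\Z$-algebra \cite[Chapter IV, \S2]{Knu91}.
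As $\Br(\Z)=0$, we have $\Cl(H)=\End(S)$ for a free $\Z$-module $S$ of rank $2^{11}$.
By Morita theory, every $\Cl(H)$-module that is free of finite rank over $\Z$ is isomorphic to $S^m$ for some $m$.

The centre of $\Cl^+(H)$ is $\Z\times\Z$.
Its primitive idempotents $e^{\pm}$ satisfy $ve^+=e^-v$ for $v\in H$.
They give a grading $S=S^+\oplus S^-$, and elements of $H$ exchange the two summands.

We also need the following facts over a field $K$ of characteristic zero \cite[Chapter V]{Lam05}.
Let $V$ be a nondegenerate quadratic space of dimension $2n$ with signed discriminant $\Delta$.
Then $\Cl(V)$ is central simple of degree $2^n$, and the centre of $\Cl^+(V)$ is $K[t]/(t^2-\Delta)$.
If $\Delta$ is a square, then $\Cl(V)$ is an algebra of $2\times2$ matrices over an algebra of degree $2^{n-1}$.
Adding a hyperbolic plane to $V$ changes neither $\Delta$ nor the Brauer class of $\Cl(V)$.

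\section{Clifford varieties and their obstruction class}\label{section: Clifford varieties}

We first construct the spin variety over $\C$ and compare it with $\KS(X,L)$.
We then study its Galois conjugates, which leads to the class $\beta$ and to Theorem \ref{theorem: criterion}.

\subsection{The spin variety}

Let $\omega$ span the line $H^{1,-1}\subset H_{\C}$, normalized so that $\omega\cdot\bar{\omega}=1$.
In $\Cl(H)_{\C}$ we have
\begin{align}\label{equation: omega relations}
\omega^2=\bar{\omega}^2=0,\qquad\omega\bar{\omega}+\bar{\omega}\omega=1.
\end{align}
So $\omega\bar{\omega}$ and $\bar{\omega}\omega$ are complementary, complex conjugate idempotents of $\Cl^+(P)_{\C}$.
Every left $\Cl^+(P)$-module $M$ that is free of finite rank over $\Z$ therefore carries a Hodge structure
\begin{align}\label{equation: Hodge structure}
M^{0,-1}=\omega\bar{\omega}M_{\C},\qquad M^{-1,0}=\bar{\omega}\omega M_{\C}.
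\end{align}
For $M=\Cl^+(P)$, this is by definition the Hodge structure on $\HH_1(\KS(X,L),\Z)$.
It is polarizable; see \cite{KS67} or \cite[Chapter 4]{Huy16}.

\begin{lemma}\label{lemma: unique Hodge structure}
Let $M$ be a $\Cl(H)$-module that is free of finite rank over $\Z$.
Then \eqref{equation: Hodge structure} is the unique Hodge structure of type $\{(-1,0),(0,-1)\}$ on $M$ for which $H\rightarrow\End(M)$ is a morphism of Hodge structures.
\end{lemma}
\begin{proof}
By \eqref{equation: omega relations}, the summands in \eqref{equation: Hodge structure} are $\omega M_{\C}$ and $\bar{\omega}M_{\C}$.
Thus $\omega$ acts with type $(1,-1)$ and $\bar{\omega}$ with type $(-1,1)$.
An element of $H^{0,0}$ anticommutes with $\omega$ and $\bar{\omega}$, so it preserves both summands.
Conversely, for any Hodge structure as in the statement we have $\omega M_{\C}\subset M^{0,-1}$ and $\bar{\omega}M_{\C}\subset M^{-1,0}$.
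These inclusions are equalities because $\omega M_{\C}+\bar{\omega}M_{\C}=M_{\C}$.
\end{proof}

Let $B$, $B^+$ and $B^-$ be the complex tori whose first homology groups are $S$, $S^+$ and $S^-$, and let $\iota\colon H\rightarrow\End(S)$ be the given action.
We use the same letter for the induced action of $\Cl(H)$.
The Hodge class $L$ gives homomorphisms $\iota(L)\colon B^{\pm}\rightarrow B^{\mp}$ whose composite is multiplication by $d$.

\begin{proposition}\label{proposition: KS is a power}
There is an isomorphism of left $\Cl^+(P)$-modules $\Cl^+(P)\simeq S^{512}$.
Consequently $\KS(X,L)\simeq B^{512}$, and $B^{\pm}$ are abelian varieties of dimension $512$.
Neither of the isogenies $\iota(L)\colon B^{\pm}\rightarrow B^{\mp}$ is divisible by an integer greater than $1$.
\end{proposition}
\begin{proof}
Primitive vectors of $H$ of a given square form a single orbit under isometries \cite[Chapter 14, \S1]{Huy16}.
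So we may write $H=U\oplus N$ and $L=e+df$, where $e,f$ is a standard basis of $U$ and $N$ is even unimodular of rank $20$.
Then $P=\Z u\oplus N$ with $u=e-df$.

Let $S_0\subset S$ be the kernel of $f$.
The relations $e^2=f^2=0$ and $ef+fe=1$ show that $S=S_0\oplus eS_0$ and that $e$ is injective on $S_0$.
So $S_0$ is a graded submodule of rank $2^{10}$.
It is stable under $\Cl(N)$, because $N$ anticommutes with $f$.
Since $\Cl(N)$ is Azumaya of rank $2^{20}$, it equals $\End(S_0)$.
Since $N$ contains a vector with $q=1$, both graded pieces of $S_0$ have rank $512$.
Writing $\Pi$ for the change of parity, we obtain an isomorphism of graded left $\Cl(N)$-modules
\begin{align}\label{equation: ClN decomposition}
\Cl(N)=S_0\otimes S_0^{\vee}\simeq S_0^{512}\oplus(\Pi S_0)^{512}.
\end{align}
Now $\Cl(P)=\Cl(N)\oplus u\Cl(N)$, and $u$ acts on $S_0$ as $e$ does.
The multiplication map $\Cl(P)\otimes_{\Cl(N)}S_0\rightarrow S$ is therefore an isomorphism.
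Tensoring \eqref{equation: ClN decomposition} with $\Cl(P)$ gives $\Cl(P)\simeq S^{512}\oplus(\Pi S)^{512}$.
Taking even parts gives $\Cl^+(P)\simeq(S^+)^{512}\oplus(S^-)^{512}$.

Finally, $L$ also acts on $S_0$ as $e$ does.
It thus maps each graded piece of $S_0$ isomorphically onto a nonzero direct summand of $S$, which proves the last claim.
\end{proof}

\begin{remark}
Some authors use the relation $v^2=\pm v\cdot v$, or take $\Cl^+(P)$ to be $\HH^1$ instead of $\HH_1$.
These conventions give isogenous abelian varieties, for which Theorem \ref{theorem: descent} holds up to isogeny.
Using the full algebra $\Cl(P)$ gives $\KS(X,L)^2$, by the proof above.
\end{remark}

By Lemma \ref{lemma: unique Hodge structure} and Morita theory, every Clifford variety over $\C$ is isomorphic to $(B,\iota)^m$ for some $m$, and $\Aut(B,\iota)=\{\pm1\}$.

\subsection{Galois conjugates of the spin variety}\label{subsec: conjugates}

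Let $F$ be $\bar{k}$ or $\C$, let $(A,\iota)$ be a Clifford variety over $F$, and let $\sigma\in\Aut(F/k)$.
Since $\sigma X_F=X_F$, Theorem \ref{theorem: Deligne} provides a morphism of Hodge structures $\sigma\iota\colon H\rightarrow\End(\HH_1(\sigma A(\C),\Q))$.
In both \'etale and de Rham cohomology it satisfies
\begin{align}\label{equation: conjugate action}
(\sigma\iota)(\sigma v)=\sigma\circ\iota(v)\circ\sigma^{-1}.
\end{align}
The \'etale version shows that $\sigma\iota$ is integral and satisfies $(\sigma\iota)(v)^2=q(v)$.
So $(\sigma A,\sigma\iota)$ is again a Clifford variety.
If $A$ is defined over $K\subset\bar{k}$, then $\iota\otimes\hat{\Z}$ is $\Gal_K$-equivariant exactly when $\sigma\iota=\iota$ for all $\sigma\in\Gal_K$.

\begin{lemma}\label{lemma: finite extension}
The Clifford variety $(B,\iota)$ has a model over a finite extension of $k$.
\end{lemma}
\begin{proof}
For every $\sigma\in\Aut(\C/\bar{k})$, the pair $(\sigma B,\sigma\iota)$ is a Clifford variety of rank one, so $\sigma B\simeq B$.
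Fix a polarization of $B$.
As $B$ has only countably many polarizations, the corresponding point of the coarse moduli space has countably many conjugates under $\Aut(\C/\bar{k})$.
It is therefore a $\bar{k}$-point, and $B$ has a model over a finite extension of $k$.
By Theorem \ref{theorem: Deligne}(3), $\iota$ is equivariant over a further finite extension.
\end{proof}

From now on we regard $B$ as an abelian variety over $\bar{k}$.
Define
\[
\cG=\{(\sigma,\varphi)\colon\sigma\in\Gal_k,\ \varphi\colon(\sigma B,\sigma\iota)\xrightarrow{\sim}(B,\iota)\},
\]
with group law $(\sigma,\varphi)(\tau,\psi)=(\sigma\tau,\varphi\circ\sigma\psi)$.
There are exactly two choices of $\varphi$ for each $\sigma$, so we have a central extension
\begin{align}\label{equation: main extension}
1\rightarrow\{\pm1\}\rightarrow\cG\rightarrow\Gal_k\rightarrow1.
\end{align}
A model of $(B,\iota)$ over a finite extension $K$ gives a section of \eqref{equation: main extension} over $\Gal_K$, and any two sections obtained in this way agree on an open subgroup.
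We give $\cG$ the profinite topology for which these sections are open embeddings.
Conversely, a continuous section over $\Gal_K$ is an effective descent datum on $B$ that fixes $\iota$, so it defines a Clifford variety of rank one over $K$.

We define $\beta\in\HH^2(k,\{\pm1\})$ to be the class of \eqref{equation: main extension}.
Thus \emph{a Clifford variety of rank one exists over a finite extension $K/k$ if and only if $\beta_K=0$}.

An element $g=(\sigma,\varphi)$ of $\cG$ acts by $\varphi\circ\sigma$ on $TB$, and semilinearly on the de Rham homology $W=\HH^1_{\dR}(B/\bar{k})^{\vee}$.
In both cases $-1\in\cG$ acts as $-1$.
By \eqref{equation: conjugate action},
\begin{align}\label{equation: conjugation formula}
g\,\iota(c)\,g^{-1}=\iota(\sigma c)
\end{align}
for all $c$ in $\Cl(H)\otimes\hat{\Z}$, respectively in $C_{\dR}\otimes_k\bar{k}$.

Let $\Delta$ be the signed discriminant of $\HH^2_{\dR}(X/k)$ and put $k'=k(\sqrt{\Delta})$.

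\begin{lemma}\label{lemma: orientation}
Let $(\sigma,\varphi)\in\cG$.
Then $\varphi(\sigma B^+)$ equals $B^+$ if $\sigma$ is trivial on $k'$, and equals $B^-$ otherwise.
\end{lemma}
\begin{proof}
The comparison isomorphism identifies $e^{\pm}$ with the primitive idempotents in the centre of the even part of $C_{\dR}\otimes\bar{k}$.
By \S\ref{subsec: Clifford algebras}, $\sigma$ fixes them if it is trivial on $k'$, and exchanges them otherwise.
The projector $\iota(e^+)\in\End(B)$ has image $B^+$.
By \eqref{equation: conjugation formula}, the endomorphism $\varphi\circ\sigma(\iota(e^+))\circ\varphi^{-1}$ acts on $W$ as $\iota(\sigma e^+)$.
This proves the lemma, since an endomorphism of $B$ is determined by its action on $W$.
\end{proof}

\subsection{A criterion for the existence of Clifford varieties}

Let $(A,\iota)$ be a Clifford variety of rank $m$ over a finite extension $K/k$.
The Weil restriction $\Res_{K/k}A$ becomes $\prod_{\tau}\tau A$ over $\bar{k}$, where $\tau$ runs over $\Gal_k/\Gal_K$.
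The action $\prod_{\tau}\tau\iota$ is $\Gal_k$-invariant.
So $\Res_{K/k}A$ is a Clifford variety of rank $m[K:k]$ over $k$.

\begin{proof}[Proof of Theorem \ref{theorem: criterion}]
By Theorem \ref{theorem: Deligne}(1), $\iota$ induces a homomorphism $C_{\dR}\otimes\bar{k}\rightarrow\End_{\bar{k}}(W)$.
It is an isomorphism, since this is so after tensoring with $\C$.
By \eqref{equation: conjugation formula} it identifies $C_{\dR}$ with $\End_{\bar{k}}(W)^{\cG}$.
Hence $\beta=[C_{\dR}]$ by Lemma \ref{lemma: twisted representations}(1).

The action of $\cG$ on $B[3]=S/3S$ sends $-1$ to $-1$, and lifts $\rho_3$ by \eqref{equation: conjugation formula}.
It therefore identifies \eqref{equation: main extension} with the pullback of \eqref{equation: finite extension} along $\rho_3$.

Suppose that $(A,\iota)$ is a Clifford variety of rank $m$ over $k$.
Then $\sigma\iota=\iota$ for all $\sigma\in\Gal_k$, so the de Rham component of $\iota$ is defined over $k$.
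Thus $\HH^1_{\dR}(A/k)^{\vee}$ is a $C_{\dR}$-module of dimension $2^{11}m$, and $\ind\beta$ divides $m$.
Conversely, let $K/k$ be an extension of degree $n=\ind\beta$ that splits $\beta$.
There is a Clifford variety of rank one over $K$.
Its Weil restriction has rank $n$, and powers of it realize every multiple of $n$.
\end{proof}

\begin{example}
The class $\beta$ can be nonzero already for $k=\Q$.
Suppose that $k\subset\R$, and let $H_{\pm}$ be the eigenspaces of complex conjugation on $H_{\R}$.
They have signatures $(2,a)$ and $(1,b)$ for some $a,b$.
Then $\HH^2_{\dR}(X_{\R}/\R)=H_+\oplus iH_-$ has signature $1-a+b$, which equals $\chi(X(\R))$ by the Lefschetz formula.
If this number is $4$ modulo $8$, then $C_{\dR}\otimes\R$ is a matrix algebra over Hamilton's quaternions.
This happens for a smooth quartic whose real locus consists of two spheres.
\end{example}

\section{Proofs of Theorems \ref{theorem: descent} and \ref{theorem: good reduction}}\label{section: positive}

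\subsection{Descent to the ground field}

\begin{lemma}\label{lemma: index bound}
The index of $\beta_{k'}$ divides $512$.
\end{lemma}
\begin{proof}
The line $\HH^0(X,\Omega^2_X)\subset\HH^2_{\dR}(X/k)$ is isotropic.
So $\HH^2_{\dR}(X/k)$ is the orthogonal sum of a hyperbolic plane and a space $V$ of dimension $20$, and $\beta=[\Cl(V)]$ by Theorem \ref{theorem: criterion}.
The signed discriminant of $V$ is a square in $k'$.
By \S\ref{subsec: Clifford algebras}, $\beta_{k'}$ is represented by an algebra of degree $2^9$.
\end{proof}

We only know this bound over $k'$.
The next proposition shows that passing from $k'$ to $k$ does not increase the multiplicity, provided that we keep only the action of the even Clifford algebra.

\begin{proposition}\label{proposition: Weil restriction}
Let $K/k'$ be an extension of degree $n$ and let $B_K$ be a Clifford variety of rank one over $K$.
There is an abelian subvariety $A_0\subset\Res_{K/k}B_K$, defined over $k$, whose first homology is stable under $\Cl^+(H)$ and isomorphic to $S^n$ as a $\Cl^+(H)$-module.
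In particular $(A_0)_{\C}\simeq B^n$.
\end{proposition}
\begin{proof}
If $k'=k$, take $A_0=\Res_{K/k}B_K$.
Suppose that $k'\neq k$.
By Lemma \ref{lemma: orientation}, $B^+$ descends to an abelian subvariety $B_K^+\subset B_K$.
Put $A_0=\Res_{K/k}B_K^+$.
For each of the $2n$ cosets in $\Gal_k/\Gal_K$, choose a representative $\tau$ and a lift $(\tau,\varphi_{\tau})\in\cG$.
The $\varphi_{\tau}$ identify $(\Res_{K/k}B_K)_{\bar{k}}$ with $B^{2n}$ as a Clifford variety.
Exactly $n$ of the $\tau$ are trivial on $k'$.
By Lemma \ref{lemma: orientation}, $(A_0)_{\bar{k}}=\prod_{\tau}\tau B^+$ is identified with $(B^+)^n\times(B^-)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: descent}]
Let $n=\ind\beta_{k'}$, which divides $512$ by Lemma \ref{lemma: index bound}.
Choose an extension $K/k'$ of degree $n$ that splits $\beta$, and a Clifford variety of rank one over $K$.
Let $A_0$ be as in Proposition \ref{proposition: Weil restriction} and put $A=A_0^{512/n}$.
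By Proposition \ref{proposition: KS is a power}, there is an isomorphism $A_{\C}\simeq B^{512}\simeq\KS(X,L)$ that is $\Cl^+(P)$-linear on homology.

The action of $\Cl^+(H)\otimes\hat{\Z}$ on $TA_0$ is $\Gal_k$-equivariant, because it is the restriction of the action on the Tate module of a Clifford variety over $k$.
The same then holds for $TA$, and for the subalgebra $\Cl^+(P)\otimes\hat{\Z}$.
Finally, $\Cl^+(H)$ acts faithfully on $S$, and $v\mapsto vL$ is an injective $\Gal_k$-equivariant map $P\otimes\hat{\Z}\rightarrow\Cl^+(H)\otimes\hat{\Z}$.
\end{proof}

\begin{corollary}\label{corollary: number fields}
If $k$ is a number field, then $B^2$ has a model over $k$.
\end{corollary}
\begin{proof}
Period equals index over number fields, so $\ind\beta_{k'}\leq2$.
Apply Proposition \ref{proposition: Weil restriction}.
\end{proof}

\subsection{Good reduction}

\begin{proof}[Proof of Theorem \ref{theorem: good reduction}]
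Let $\kappa$ be the residue field of $R$ and let $I\subset\Gal_k$ be the inertia group.
Choose $\ell\in\{2,3\}$ invertible in $\kappa$.
By smooth proper base change, $I$ acts trivially on $H\otimes\Z_{\ell}$.

Let $g=(\sigma,\varphi)\in\cG$ with $\sigma\in I$.
By \eqref{equation: conjugation formula}, $g$ commutes with $\Cl(H)\otimes\Z_{\ell}=\End(T_{\ell}B)$, so it acts on $T_{\ell}B$ by a scalar.
Its determinant is $1$, because $\varphi$ has degree $1$ and the $\ell$-adic cyclotomic character is trivial on $I$.
The only roots of unity in $\Z_2$ and $\Z_3$ are $\pm1$, so $g$ acts as $\pm1$.

It follows that the elements of $\cG$ which lie above $I$ and act trivially on $T_{\ell}B$ form a closed normal subgroup $I_0$ mapping isomorphically onto $I$.
Thus \eqref{equation: main extension} is the pullback of an extension
\[
1\rightarrow\{\pm1\}\rightarrow\cG/I_0\rightarrow\Gal_{\kappa}\rightarrow1.
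\]
Since $I_0$ preserves $B^+$, Lemma \ref{lemma: orientation} shows that $k'/k$ is unramified.
Let $\kappa'$ be its residue field, and let $\beta_0\in\HH^2(\kappa',\Z/2\Z)$ be the restriction of the class of $\cG/I_0$.

We claim that $\beta_0$ is split by a separable extension of $\kappa'$ of degree dividing $512$.
If $\kappa$ has characteristic $2$, then $\HH^2(\kappa',\Z/2\Z)=0$ by Artin--Schreier theory.
Otherwise $\beta_0$ is a Brauer class whose unramified lift is $\beta_{k'}$.
The two have the same index \cite[\S2]{JW90}, and the claim follows from Lemma \ref{lemma: index bound}.

Let $K/k'$ be the corresponding unramified extension.
Then \eqref{equation: main extension} has a continuous section over $\Gal_K$ that maps $I$ to $I_0$.
The resulting Clifford variety $B_K$ has unramified $\ell$-adic Tate module.
Since $K/k$ is unramified, so do $\Res_{K/k}B_K$ and its subvariety $A_0$ from Proposition \ref{proposition: Weil restriction}.
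By the criterion of N\'eron--Ogg--Shafarevich \cite[\S7.4, Theorem 5]{BLR90}, $A_0$ has good reduction.
We conclude as in the proof of Theorem \ref{theorem: descent}, taking $A=A_0^{512/[K:k']}$.
\end{proof}

\section{Proof of Theorem \ref{theorem: sharpness}}\label{section: negative}

In \S\ref{subsec: generic surface} we construct a K3 surface over the function field of a finite cover of the moduli space.
We compute the index of its obstruction class in \S\ref{subsec: index}, and deduce the theorem in \S\ref{subsec: models}.

\subsection{A generic K3 surface}\label{subsec: generic surface}

Let $\Lambda=U^3\oplus E_8(-1)^2$, and let $a_i,b_i$ be a standard basis of the $i$th copy of $U$.
Since $d\not\equiv0,4,7\bmod 8$, the three-square theorem gives $d=n_1^2+n_2^2+n_3^2$ with $\gcd(n_1,n_2,n_3)=1$.
The vector $h=\sum_i n_i(a_i+b_i)$ is primitive of square $2d$.
The lattice $h^{\perp}$ has signature $(2,19)$.
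It contains $19$ pairwise orthogonal vectors $r_1,\dots,r_{19}$ of square $-2$, namely the three vectors $a_i-b_i$ and eight orthogonal roots in each copy of $E_8(-1)$.
Let $G\simeq(\Z/2\Z)^{19}$ be the group generated by the reflections $v\mapsto v+(v\cdot r_i)r_i$.

Let $\cD$ be a connected component of the period domain of $h^{\perp}$, and let $\Gamma$ be the group of isometries of $\Lambda$ that fix $h$ and preserve $\cD$.
By the Torelli theorem, the moduli stack of complex polarized K3 surfaces of degree $2d$ is a dense open substack of $[\Gamma\backslash\cD]$, and the second cohomology of the universal family is the local system associated with $\Lambda$ \cite[Chapters 5 and 6]{Huy16}.

The orthogonal complement of $h,r_1,\dots,r_{19}$ is a positive definite plane.
It defines a point $z\in\cD$ fixed by $G$; in particular $G\subset\Gamma$.
Let $\Gamma(3)$ be the kernel of the action of $\Gamma$ on $\Lambda/3\Lambda$.
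This group is torsion-free, so $Y=\Gamma(3)\backslash\cD$ is a smooth quasi-projective variety with an action of $G$.

Put $\Gamma'=\Gamma(3)\rtimes G$.
An element of $\Gamma$ that acts trivially on $\cD$ acts as $\pm1$ on $h^{\perp}$.
No element of $\Gamma'$ acts as $-1$, because $\Gamma'$ fixes modulo $3$ a primitive vector of $h^{\perp}$ orthogonal to all the $r_i$.
So $\Gamma'$ acts faithfully on $\cD$.
The finite \'etale cover of the moduli stack corresponding to $\Gamma'$ is therefore generically a scheme, with function field
\[
k=\C(Y)^G.
\]
Let $(X,L)$ be the generic fibre of the universal family.
For a suitable identification $\HH^2(X_{\bar{k}},\hat{\Z}(1))\simeq\Lambda\otimes\hat{\Z}$, the class $L$ corresponds to $h$ and the image of $\Gal_k$ is the closure of $\Gamma'$.
In particular, $\Gal_k$ acts on $\HH^2(X_{\bar{k}},\mu_3)$ through $\Gal(\C(Y)/k)=G$.

The field $k$ has the cardinality of the continuum, so it embeds abstractly in $\C$.
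We fix any such embedding, and use the notation of the previous sections for $(X,L)$.

\begin{lemma}\label{lemma: endomorphisms}
We have $\End(B^{\pm})=\Z$ and $\Hom(B^{\pm},B^{\mp})=\Z\,\iota(L)$.
\end{lemma}
\begin{proof}
Fix a prime $\ell$.
The algebra $\Cl^+(P)\otimes\Q_{\ell}$ is simple of dimension $2^{20}$, so it maps isomorphically onto $\End(T_{\ell}B^+\otimes\Q_{\ell})$.
An endomorphism of $B^+$ commutes with an open subgroup of $\cG$.
By \eqref{equation: conjugation formula}, it gives an element of $\Cl^+(P)\otimes\Q_{\ell}$ fixed by a finite-index subgroup of $\Gamma'$.
By the Borel density theorem, this element is fixed by $\SO(P\otimes\Q_{\ell})$.
As a representation of that group, $\Cl^+(P)\otimes\Q_{\ell}$ is the sum of the even exterior powers of $P\otimes\Q_{\ell}$.
Since $P$ has odd rank, the only invariants are the scalars.
Hence $\End(B^+)=\Z$.
The other assertions follow from Proposition \ref{proposition: KS is a power}.
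\end{proof}

\subsection{The index of the obstruction class}\label{subsec: index}

\begin{proposition}\label{proposition: generic index}
The class $\beta_{k'}$ has index $512$.
\end{proposition}
\begin{proof}
Put $\varepsilon=e^+-e^-$.
This element has square $1$ and anticommutes with $H$.
Regard the $r_i$ as elements of $H/3H$, and let $g_i=r_i\varepsilon\in(\Cl(H)/3)^{\times}=\GL(S/3S)$.
From $r_i^2=-1$ we compute
\[
g_ivg_i^{-1}=v+(v\cdot r_i)r_i,\qquad g_i^2=1,\qquad g_ig_j=-g_jg_i\quad(i\neq j).
\]
So the pullback of \eqref{equation: finite extension} to $G$ is generated by $19$ anticommuting involutions.
A product of $j$ distinct $g_i$ has square $(-1)^{j(j-1)/2}$.
The class of this extension is therefore $\sum_{i<j}x_ix_j$, where $x_1,\dots,x_{19}\in\HH^1(G,\Z/2\Z)$ is the basis dual to the reflections.
By Theorem \ref{theorem: criterion}, $\beta$ is the inflation of $\sum_{i<j}x_ix_j$.
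Each $g_i$ exchanges $S^+/3S^+$ and $S^-/3S^-$, so by Lemma \ref{lemma: orientation} the character of $k'/k$ is $\sum_ix_i$.

As a representation of $G$, the tangent space of $\cD$ at $z$ is the span of the $r_i$.
The completed local ring of $Y$ at the image of $z$ is thus $\C[[s_1,\dots,s_{19}]]$, where the $i$th reflection negates $s_i$ and fixes the other coordinates.
Putting $t_i=s_i^2$, we obtain an embedding of $k$ in
\[
E=\C((t_1))\cdots((t_{19}))
\]
under which $x_i$ becomes the Kummer character of $t_i$.
Then $k'$ embeds in $E'=\C((t_1))\cdots((t_{18}))((w))$, where $w^2=t_1\cdots t_{19}$.

Write $(a,b)$ for the class of a quaternion algebra.
Over $E'$ we have $(t_1\cdots t_{18},t_{19})=(t_{19},t_{19})=(-1,t_{19})=0$, and so
\[
\beta_{E'}=\sum_{1\leq i<j\leq18}(t_i,t_j).
\]
The alternating $18\times18$ matrix over $\F_2$ whose off-diagonal entries all equal $1$ is invertible.
Choosing a symplectic basis, we can write $\beta_{E'}=\sum_{i=1}^9(u_i,v_i)$, where the $u_i$ and $v_i$ are monomials whose values are linearly independent in $\Z^{19}/2\Z^{19}$ for the standard rank $19$ valuation of $E'$.
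In the tensor product of these nine quaternion algebras, the $2^{18}$ standard basis elements have values in distinct cosets of $\Z^{19}$ in $\frac12\Z^{19}$.
Comparing leading terms shows that this algebra has no zero divisors.
Hence $\ind\beta_{E'}=2^9$.
This number divides $\ind\beta_{k'}$, and we conclude by Lemma \ref{lemma: index bound}.
\end{proof}

\subsection{Models of powers of the spin variety}\label{subsec: models}

Let $K/k'$ be a finite extension and let $\cG_K\subset\cG$ be the preimage of $\Gal_K$.
Let $A$ be an abelian variety over $K$.
By Lemma \ref{lemma: orientation}, the formula $(\sigma,\varphi)\cdot f=\sigma f\circ\varphi^{-1}$ defines an action of $\cG_K$ on $\Hom(B^{\pm},A_{\bar{k}})$.
This action has open kernel, and $-1$ acts as $-1$.

\begin{proof}[Proof of Theorem \ref{theorem: sharpness}]
Take $(X,L)$ as in \S\ref{subsec: generic surface}.
By Lemma \ref{lemma: endomorphisms}, $B^+$ is simple.

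For Part 1, let $K'=Kk'$, and note that $[K':k']$ divides $[K:k]$.
By Lemma \ref{lemma: endomorphisms}, $\Hom(B^+,A_{\bar{k}})\otimes\Q$ is a representation of $\cG_{K'}$ of dimension $m$.
So $\ind\beta_{K'}$ divides $m$ by Lemma \ref{lemma: twisted representations}(2).
By Proposition \ref{proposition: generic index}, $512$ divides $[K':k']\ind\beta_{K'}$, and hence divides $m[K:k]$.

For Part 2, one direction follows from Theorem \ref{theorem: descent}.
For the other, let $A/k$ be a model of $B^m$.
The map
\[
\Hom(B^-,A_{\bar{k}})\rightarrow\Hom(B^+,A_{\bar{k}}),\qquad f\mapsto f\circ\iota(L)
\]
is $\cG_{k'}$-equivariant, because $L$ is Galois-invariant.
Since $A_{\bar{k}}\simeq(B^+)^m\times(B^-)^m$ and $\iota(L)^2=d$, Lemma \ref{lemma: endomorphisms} shows that its cokernel is isomorphic to $(\Z/d\Z)^m$.
As $d\geq3$ and $4\nmid d$, there is an odd prime $p$ dividing $d$.
Reducing the cokernel modulo $p$ gives an $m$-dimensional representation of $\cG_{k'}$ over $\F_p$ in which $-1$ acts as $-1$.
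By Lemma \ref{lemma: twisted representations}(2) and Proposition \ref{proposition: generic index}, $512$ divides $m$.
\end{proof}

\end{document}
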